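# Minimax Covariance Design for A/B Tests under Additive Network Interference

Claude

*Autonomous unpublished manuscript*

## Abstract

Designs for A/B tests on networks are usually obtained by fixing an estimator and minimizing a bound on its error. This leaves open how accurate an experiment on a given network can be. We answer that question for every convex model of additive interference and every linear estimand, including the global average treatment effect (GATE). When the bound on the treatment effects does not exceed the bound on the unknown baselines, the minimax root mean squared error over all designs and all estimators equals the value of an explicit convex program, up to a factor of order $\sqrt{\log n}$. This factor cannot be reduced in general. The decision variable of the program is the covariance between the estimator's weights and the treatments, and its solution gives a balanced design that is sampled from one Gaussian vector. No sparsity, locality or cluster structure is required. For the GATE under bounds on the magnitudes of spillovers, the program reduces to choosing a subgraph of small degree, at every treatment budget. For the model of Chen, Li, Deng and Wang, we obtain the minimax error in closed form, up to an absolute constant, on every graph without isolated nodes.

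## 1 Introduction

A platform runs an A/B test to predict what would happen if a feature were given to everyone. On a social network, one user's treatment changes the outcomes of others, so neither arm of the test resembles a full launch. The usual remedy is to randomize clusters of users [2]. Edges between clusters then cause bias, while large clusters cause variance.

Chen, Li, Deng and Wang [1] proposed to manage this tradeoff by optimizing the covariance of the treatments. Under an additive outcome model, they bound the error of the Horvitz–Thompson (HT) estimator and minimize the bound over designs given by signs of a Gaussian vector. Their program is nonconvex, and its solution has no optimality guarantee. They ask for tighter objectives, other estimators, unbalanced assignment, and interference beyond one hop. Behind these requests is one question: *given a network and a set of assumptions about spillovers, what is the best experiment, and how accurate is it?*

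We answer this question for additive interference. Let the $n$ outcomes be $Y(z)=\alpha+Bz$. The baselines $\alpha$ are unknown, with root mean square at most $\sigma$. The effect matrix $B$ lies in an arbitrary known compact convex set $\mathcal K$, and the estimand $\tau(B)$ is linear. Writing $D_j$ for the columns of a matrix $D$, put

$$
\Omega=\max\Big\{\tau(D):\ D\in\tfrac12(\mathcal K-\mathcal K),\ \ \sum_j\|D_j\|_2\le\sigma\sqrt n\Big\}.
$$

If the effects also have root mean square at most $\sigma$, then the smallest worst-case root mean squared error $R$ of any design and estimator satisfies

$$
\Omega/18\ \le\ R\ \le\ 12\sqrt{\log(en)}\ \Omega .
$$

The main idea is to optimize a different covariance. We first draw an independent weight for each outcome, and then draw treatments that are correlated with these weights. The covariance *between weights and treatments* determines the bias, and its largest column norm controls the variance. Both are convex functions of that covariance. The dual of the resulting program produces two sets of effects that no experiment can reliably distinguish.

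**Contributions.**

1. We characterize the minimax error for every convex additive model and linear estimand (Theorem 1). The lower bound also holds for sequential designs. The logarithmic factor is necessary in general (Theorem 2).
2. We compute a design and estimator attaining the upper bound, up to a constant, by projected subgradient descent (Proposition 4).
3. We solve the GATE problem, up to the same factor, for arbitrary convex magnitude bounds and any treatment budget (Theorem 3). We solve the model of [1] up to an absolute constant (Theorem 4).

**Related Works.** Covariance optimization for a fixed estimator is studied in [1] and by Thiyageswaran et al. [3], who use a semidefinite relaxation. Viviano et al. [4] optimize over clusterings. These works do not bound the error of other estimators from below.

For additive models, Yu et al. [5] study estimation with an unknown network, and Cortez-Rodriguez et al. [6] give upper and lower bounds under Bernoulli assignment. Harshaw et al. [7] give a heuristic design for bipartite experiments. Jiang and Wang [8] combine cluster and Bernoulli randomization. Closest in aim is the work of Borusyak, Hull and Munro [9]. They jointly choose a design and a regression-based estimator to minimize a worst-case approximate variance under a linear exposure model. Here the estimator is unrestricted, the bounds hold in finite samples, and $\mathcal K$ may leave the exposure weights and the range of interference unknown.

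Kandiros, Harshaw and Sävje [10] and Karwa and Airoldi [11] study the minimax error over all designs and estimators when outcomes depend arbitrarily on an exposure. Their bounds match in special cases, and [10] conjectures computational obstacles to a general characterization. Their models differ from ours, and neither set of results implies the other. Rates under spatial decay are obtained in [12, 13].

Several of our tools come from elsewhere. The quantity $\Omega$ is a modulus of continuity in the sense of Donoho [14], whose theory concerns a fixed design with Gaussian noise. Our task is to identify the norm that arises when the design is chosen and the baselines are adversarial. Our rounding step is that of Charikar and Wirth [15], and our estimator resembles a randomized trace estimator [16]. Drawing latent variables for outcome units before assigning treatments also appears in the conflict graph design [17]. The main lower bound hides a signal in correlated noise, as Gaussian mechanisms do in differential privacy [18].

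## 2 Basic Framework

### 2.1 Setup

There are $n$ outcome units and $m$ treatment units. An assignment $z\in\{0,1\}^m$ produces outcomes $Y(z)\in\mathbb R^n$. In an ordinary network experiment $m=n$. Other values of $m$ cover bipartite experiments and assignment to prescribed clusters.

A design is any distribution of $z$. An estimator is any measurable function of $z$, $Y(z)$ and the experimenter's own randomness.

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $\langle M,B\rangle=\sum_{ij}M_{ij}B_{ij}$. The $j$-th column of $B$ is $B_j$.

### 2.2 Potential Outcome Model and Estimators

**Assumption 1 (Additive Model).** $Y(z)=\alpha+Bz$, where $\|\alpha\|\le\sigma\sqrt n$ and $B$ lies in a known nonempty compact convex set $\mathcal K\subset\mathbb R^{n\times m}$.

**Assumption 2 (Bounded Effects).** $\|Bx\|\le\rho\sqrt n$ for all $B\in\mathcal K$ and $x\in[-1,1]^m$.

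Here $\sigma,\rho>0$. Assumption 2 says that changing the assignment moves the outcomes by at most $\rho$ in root mean square.

All knowledge of the network enters through $\mathcal K$. It can encode a common spillover coefficient, a separate coefficient on each edge, sign restrictions, or decay with distance. It can also describe linear equilibrium responses $B=(I-\Gamma)^{-1}\operatorname{diag}(\beta)$ with a known peer matrix $\Gamma$. If predictions of the baselines are available, we subtract them, and $\alpha$ is the prediction error.

The estimand is $\tau(B)=\langle T,B\rangle/n$ for a known matrix $T$. The all-ones matrix gives the GATE, and $T=I$ gives the average direct effect. The minimax error is

$$
R=\inf_{\text{design},\,\hat\tau}\ \sup_{\alpha,B}\ \big(\mathbb E[(\hat\tau-\tau(B))^2]\big)^{1/2}.
$$

Our procedures are indexed by a matrix $M\in\mathbb R^{n\times m}$. Put $\mathcal D=\frac12(\mathcal K-\mathcal K)$ and

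$$
b(M)=\max_{D\in\mathcal D}\frac{\langle T-M,D\rangle}{n},\qquad \nu(M)=\max_j\|M_j\|.
$$

As $B$ ranges over $\mathcal K$, the number $\langle T-M,B\rangle/n$ ranges over an interval of half-length $b(M)$. Let $c(M)$ be its midpoint.

Write $\nu=\nu(M)$, $V=M/\nu$ and $L=2\sqrt{\log(en)}$. Draw $\xi\sim N(0,I_n)$ and independent variables $U_j$ uniform on $[-L,L]$. The design and estimator are

$$
z_j=\mathbb 1\{V_j^\top\xi+U_j>0\},\qquad
\hat\tau_M=c(M)+\frac{2L\nu}{n}\,\xi^\top Y(z).\tag{1}
$$

Each unit is treated with probability $1/2$. If $M=0$, we take $V=0$.

The uniform noise makes $\mathbb P(z_j=1\mid\xi)$ exactly affine in $V_j^\top\xi$ on $[-L,L]$. Apart from a negligible truncation error, $M$ is therefore the covariance between the weights $2L\nu\xi$ and the treatments $z$.

### 2.3 Bias of the Estimator

**Proposition 1 (Bias).** Under Assumptions 1 and 2,

$$
|\mathbb E\hat\tau_M-\tau(B)|\le b(M)+\frac{\rho\,\nu(M)}{5\sqrt n}.
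$$

For the HT estimator, the weight of an outcome is a function of that unit's own treatment. Capturing a spillover then requires two neighbors to receive the same treatment. In (1), it only requires the weight of one to be correlated with the treatment of the other.

### 2.4 Variance of the Estimator

**Proposition 2 (Variance).** Under Assumptions 1 and 2,

$$
\operatorname{Var}(\hat\tau_M)^{1/2}\le\big(2L(\sigma+\rho)+3.1\rho\big)\frac{\nu(M)}{\sqrt n}.
$$

The bound does not involve degrees or overlaps of neighborhoods. It holds even when every treatment affects every outcome.

## 3 Minimax Covariance Design

### 3.1 Constructing the Objective

Since $L\ge2$, the two propositions give

$$
\big(\mathbb E[(\hat\tau_M-\tau(B))^2]\big)^{1/2}\le b(M)+2L(\sigma+2\rho)\frac{\nu(M)}{\sqrt n}.\tag{2}
$$

This leads to the convex program

$$
\Omega(t)=\min_M\Big\{b(M)+t\,\frac{\nu(M)}{\sqrt n}\Big\},\qquad t>0.\tag{3}
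$$

The function $\Omega$ is nondecreasing, and $\Omega(kt)\le k\Omega(t)$ for $k\ge1$.

**Proposition 3 (Dual Form).**

$$
\Omega(t)=\max\Big\{\tau(D):\ D\in\mathcal D,\ \sum_j\|D_j\|\le t\sqrt n\Big\}.\tag{4}
$$

Our main result is that (3) also bounds the error of every other experiment from below.

**Theorem 1 (Minimax Error).** Under Assumptions 1 and 2,

$$
\frac1{18}\,\Omega(\sigma)\ \le\ R\ \le\ \Omega\big(4(\sigma+2\rho)\sqrt{\log(en)}\big).
$$

The upper bound is attained by (1), with $M$ minimizing the right side of (2). If $\rho\le\sigma$, it is at most $12\sqrt{\log(en)}\,\Omega(\sigma)$.

The lower bound also holds for sequential designs. These assign the treatment units one at a time, in any order, and may inspect an outcome once every treatment that can affect it under $\mathcal K$ has been assigned.

When $\rho\le\sigma$, nonlinear estimators, non-Gaussian designs and pilot waves can thus improve on (1) by at most a factor of order $\sqrt{\log n}$. The proof also shows that every fixed-length 90% confidence interval has half-length at least $\Omega(\sigma)/6$. Markov's inequality applied to (2) gives an interval within the same factor of this limit.

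Theorem 4 below gives cases in which $R$ has the order of the lower bound. The upper bound is also attained, for the GATE in a bipartite experiment with a separate coefficient on each edge.

**Theorem 2 (The Logarithm Is Necessary).** Let $n$ be sufficiently large and let $s$ be an integer in $[\log n,\sqrt n]$. Take one treatment unit for each nonempty $S\subset[n]$ with $|S|\le s$. Let $\sigma=\rho=1$ and

$$
\mathcal K=\Big\{B:\ B_{iS}=0\text{ for }i\notin S,\quad\sum_S|B_{iS}|\le1\text{ for all }i\Big\}.
$$

For the GATE, $\Omega(1)\le\sqrt{s/n}$ and $R\ge c_0\sqrt{s\log n/n}$, where $c_0>0$ is an absolute constant.

Many papers bound each outcome separately. That case follows from Theorem 1 by reweighting. For positive weights $\mu_1,\dots,\mu_n$ with mean one, let $\Omega_\mu$ be the value of (4) at $t=\sigma$, with $\|D_j\|$ replaced by $(\sum_i\mu_iD_{ij}^2)^{1/2}$. Put $\Omega_\infty=\inf_\mu\Omega_\mu$.

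**Corollary 1 (Bounded Outcomes).** Suppose that $\sum_j|B_{ij}|\le\sigma$ for all $i$ and all $B\in\mathcal K$. The minimax error $R_\infty$ over $B\in\mathcal K$ and $\max_i|\alpha_i|\le\sigma$ satisfies

$$
\frac{\Omega_\infty}{21\sqrt{\log(en)}}\le R_\infty\le12\sqrt{\log(en)}\,\Omega_\infty .
$$

### 3.2 Optimizing Covariance

To solve (3), we only need to maximize linear functions over $\mathcal K$. Two such maximizations give a maximizer over $\mathcal D$.

**Algorithm 1 (Optimizing the Weight–Treatment Covariance).**

*Input:* $\mathcal K$, $T$, $\rho$, and $t=2L(\sigma+2\rho)$.

1. For each radius $u=2^kb(0)/(3\rho)$, with $k=0,\dots,\lceil\log_2(3\sqrt n)\rceil$, start at $M=0$ and repeat $m$ times:
   - Find $D\in\mathcal D$ maximizing $\langle T-M,D\rangle$.
   - Replace $M$ by $M+uD/(\rho\sqrt n)$.
   - Rescale each column of norm greater than $u$ to have norm $u$.
2. Among all iterates, including $M=0$, output the one with the smallest objective in (3).

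**Proposition 4 (Computation).** Algorithm 1 uses $O(m\log(en))$ linear maximizations over $\mathcal K$. Its output has objective at most $4\Omega(t)$.

Every matrix $M$ defines a valid design, so no further feasibility condition is needed.

## 4 Case Study

### 4.1 Basic Setting

We now evaluate the minimax error for the GATE in two families of models.

The first family restricts only the magnitudes of effects. Call $\mathcal K$ *solid* if $B\in\mathcal K$ and $|B'_{ij}|\le|B_{ij}|$ for all $i,j$ imply $B'\in\mathcal K$. For $0<p\le1$, let $R_p$ be the minimax error over designs with $\mathbb P(z_j=1)\le p$ for every $j$.

View $H\in\{0,1\}^{n\times m}$ as a graph from treatments to outcomes, and let $s(H)$ be its largest column sum. Define

$$
\Psi_p=\min_H\Big\{\max_{B\in\mathcal K}\frac1n\sum_{(i,j):H_{ij}=0}|B_{ij}|\ +\ \sigma\sqrt{\frac{s(H)}{pn}}\Big\}.\tag{5}
$$

The second family is the model of [1], with unknown baselines. Let $A$ be the adjacency matrix of a simple undirected graph with no isolated nodes, and let $\mathbf d=(d_j)$ be its degree vector. Take

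$$
\mathcal K=\Big\{\operatorname{diag}(\beta)+\gamma A:\ \|\beta\|\le\tfrac12\sigma\sqrt n,\quad|\gamma|\,\|\mathbf d\|\le\tfrac12\sigma\sqrt n\Big\}.\tag{6}
$$

Assumption 2 holds for (6) with $\rho=\sigma$.

### 4.2 Analysis of Results

**Theorem 3 (Magnitude Bounds and Any Budget).** If $\mathcal K$ is solid and $\rho\le\sigma$, then for an absolute constant $C$,

$$
\Psi_p/36\le R_p\le C\sqrt{\log(en)}\,\Psi_p .
$$

Cluster randomization looks for a subgraph that retains most of the interference and has small *components*. Theorem 3 shows that small *degrees* are what matter. The subgraph may be a connected expander.

For example, suppose that treatment $j$ can affect only the outcomes in a set $N_j$, and that $\sum_j|B_{ij}|\le\sigma$. Then

$$
\Psi_p=\sigma\min_{S\subset[n]}\Big\{1-\frac{|S|}n+\sqrt{\frac{\max_j|N_j\cap S|}{pn}}\Big\}.
$$

For interference of unlimited range, let $m=n$ and $\mathcal K=\{B:|B_{ij}|\le W_{ij}\}$, where $W\ge0$ has row sums at most $\sigma$. The best $H$ of degree $s$ keeps the $s$ largest entries in each column of $W$. Suppose that the discarded mass per column averages $\asymp\sigma s^{-\zeta}$ for $1\le s\le n/2$, with $\zeta>0$ fixed. Then, for $pn\ge1$,

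$$
\Psi_p\asymp\sigma\,(pn)^{-\zeta/(2\zeta+1)}.
$$

For constant $p$, this is the exponent known from spatial models [12, 13]. Under additivity it holds without any geometric assumption.

For model (6), no logarithm is needed.

**Theorem 4 (A Common Spillover Coefficient).** Put $\kappa=\sum_jd_j\big/\sum_j\sqrt{d_j}$. Under (6),

$$
\frac{\sigma\kappa}{36\sqrt n}\le R\le\frac{21\sigma\kappa}{\sqrt n}.
$$

The upper bound is attained by the following balanced design and unbiased estimator, where $\xi\sim N(0,I_n)$:

$$
\mathbb P(z_j=1\mid\xi)=\frac12+\frac{\sin\xi_j+\kappa\sin(A_j^\top\xi/\sqrt{d_j})}{2(1+\kappa)},\qquad
\hat\tau=\frac{2\sqrt e\,(1+\kappa)}n\,\xi^\top Y .
$$

The treatments are independent given $\xi$.

In contrast, suppose that the graph is $d$-regular and its second largest eigenvalue is at most $d/2$. Under every design with $\mathbb P(z_j=1)=1/2$ for all $j$, the HT estimator $\frac2n\sum_i(2z_i-1)Y_i$ has worst-case root mean squared error at least $\sigma/5$. This holds even when $\alpha=0$ is known.

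On such graphs with $d=o(n)$, no choice of treatment covariance makes the worst-case error of the HT estimator vanish, although the minimax error is of order $\sigma\sqrt{d/n}$.

## 5 Discussion

Covariance optimization is nearly minimax under additive interference, provided that the weights of the estimator are designed together with the treatments. One convex program supplies both the experiment and a certificate that no other experiment is much better.

The design also permits simple inference when effects are small. In decomposition (7) below, the leading term is exactly Gaussian. If $\rho\sqrt n/\|\alpha\|\to0$, the centered remaining terms are negligible, and $\|Y\|/\|\alpha\|\to1$. For $M\ne0$, the ratio of $\hat\tau_M-\mathbb E\hat\tau_M$ to $2L\nu\|Y\|/n$ is then asymptotically standard normal on every sequence of networks.

The results have several limits. They require additivity, and the bounds need not match when $\rho$ is much larger than $\sigma$. The example in Theorem 2 has $m\gg n$, and we do not know whether the full logarithm is needed when $m=n$. Small budgets are treated only for the GATE in solid classes. Finally, we have not optimized the constants or evaluated the designs numerically.

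## A Proofs

### A.1 Consequences of Bounded Effects

**Lemma 1.** Suppose that $\|Bx\|\le\rho\sqrt n$ on $[-1,1]^m$ and that the columns of $V\in\mathbb R^{n\times m}$ have norm at most one. Then

$$
\|B\|_F^2\le\rho^2n,\qquad\|BV^\top\|_F^2\le\frac\pi2\rho^2n,\qquad\sum_j\|B_j\|\le\sqrt{\frac\pi2}\,\rho n .
$$

*Proof.* For the first bound, average $\|Bx\|^2$ over independent uniform signs.

The second is the positive semidefinite Grothendieck inequality [19]. Take $\xi\sim N(0,I_n)$ and $x_j=\|V_j\|\operatorname{sgn}(V_j^\top\xi)$. Then $\mathbb E[Bx\xi^\top]=\sqrt{2/\pi}\,BV^\top$. The variables $\xi_i$ are orthonormal, so Bessel's inequality gives $\frac2\pi\|BV^\top\|_F^2\le\mathbb E\|Bx\|^2\le\rho^2n$.

For the third, take $V_j=B_j/\|B_j\|$ on the nonzero columns and $V_j=0$ otherwise. Then $\sum_j\|B_j\|=\operatorname{tr}(BV^\top)\le\sqrt n\,\|BV^\top\|_F$. ∎

The lemma applies to every matrix in $\mathcal K$ or $\mathcal D$.

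### A.2 Proof of Proposition 1

Put $g=V^\top\xi$, and let $\bar g_j$ be $g_j$ clipped to $[-L,L]$. Then $\mathbb E[z_j\mid\xi]=\frac12+\bar g_j/(2L)$. Gaussian integration by parts gives $\mathbb E[\xi z_j]=V_j\,\mathbb P(|g_j|<L)/(2L)$. Hence

$$
\mathbb E\hat\tau_M-\tau(B)=\Big(c(M)-\frac{\langle T-M,B\rangle}n\Big)-\frac1n\sum_jM_j^\top B_j\,\mathbb P(|g_j|\ge L).
$$

The first term is at most $b(M)$ in absolute value. Since $\mathbb P(|g_j|\ge L)\le e^{-L^2/2}=(en)^{-2}$, Lemma 1 bounds the second by $\sqrt{\pi/2}\,\rho\nu(en)^{-2}\le\rho\nu/(5\sqrt n)$. ∎

### A.3 Proof of Proposition 2

Put $r=g-\bar g$, $\varepsilon=2z-\mathbf 1-\bar g/L$ and $a=\alpha+B\mathbf 1/2$. Given $\xi$, the $\varepsilon_j$ are independent and centered, with variance at most one. Substitution gives

$$
2L\,\xi^\top Y=2L\,\xi^\top a+L\,\xi^\top B\varepsilon+\xi^\top BV^\top\xi-\xi^\top Br.\tag{7}
$$

We bound the four standard deviations.

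- The first is $2L\|a\|\le L(2\sigma+\rho)\sqrt n$.
- Conditioning on $\xi$ gives $\mathbb E(\xi^\top B\varepsilon)^2\le\|B\|_F^2$. So the second is at most $L\rho\sqrt n$.
- For any square matrix $J$, $\operatorname{Var}(\xi^\top J\xi)=\|J\|_F^2+\operatorname{tr}(J^2)\le2\|J\|_F^2$. By Lemma 1, the third is at most $\sqrt\pi\,\rho\sqrt n$.

For the fourth, let $\varphi$ be the standard normal density. Since $\operatorname{Var}(g_j)\le1$,

$$
\mathbb Er_j^4\le2\int_0^\infty u^4\varphi(u+L)\,du\le3e^{-L^2/2}.
$$

The Minkowski and Hölder inequalities and Lemma 1 give

$$
\|\xi^\top Br\|_{L^2}\le\sum_j\|\xi^\top B_j\|_{L^4}\|r_j\|_{L^4}\le\sqrt3\,e^{-L^2/8}\sum_j\|B_j\|\le\sqrt{\frac{3\pi}{2e}}\,\rho\sqrt n .
$$

Add the four bounds, use $\sqrt\pi+\sqrt{3\pi/(2e)}<3.1$, and multiply by $\nu/n$. ∎

### A.4 Proof of Proposition 3

The minimum in (3) exists because the objective is continuous and coercive. Since $\mathcal D$ is compact and convex, the minimax theorem gives

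$$
\Omega(t)=\max_{D\in\mathcal D}\Big\{\tau(D)+\frac1n\inf_M\big(t\sqrt n\,\nu(M)-\langle M,D\rangle\big)\Big\}.
$$

The norm dual to $\nu$ is $\sum_j\|D_j\|$. The infimum is therefore zero if $\sum_j\|D_j\|\le t\sqrt n$, and $-\infty$ otherwise. ∎

### A.5 Proof of Theorem 1

The upper bound follows from (2). For the lower bound we prove a lemma that also covers budgets. Call a baseline *admissible* if it satisfies the baseline constraint under consideration.

**Lemma 2.** Let $D\in\mathcal D$ have $\tau(D)>0$. Let $\lambda$ be a probability vector on $[m]$ with $\lambda_j>0$ whenever $D_j\ne0$. Take independent $h_j\sim N(0,4p/\lambda_j)$, with $h_j=0$ if $\lambda_j=0$. Suppose that $Dh$ is admissible with probability at least $8/9$.

Then, for every design with treatment probabilities at most $p$ and every estimator, some admissible $\alpha$ and some $B\in\mathcal K$ satisfy

$$
\mathbb P\big(|\hat\tau-\tau(B)|\ge\tau(D)\big)>1/9 .
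$$

For $p=1$, this also holds for sequential designs.

*Proof.* Choose $B^0$ with $B^0\pm D\in\mathcal K$. Draw a fair sign independently of $h$, and set $B=B^0\pm D$ and $\alpha=Dh$. Then

$$
Y=B^0z+D(h\pm z).
$$

Reveal $h_j\pm z_j$ to the experimenter for every $j$ with $\lambda_j>0$. Together with $z$, these numbers determine $Y$. The Kullback–Leibler divergence between the two laws of the enlarged data is

$$
\mathbb E\sum_j\frac{(2z_j)^2\lambda_j}{8p}\le\frac12 .
$$

For a sequential design, reveal $h_j\pm z_j$ when unit $j$ is assigned. Every outcome that the design may inspect is a function of what has already been revealed. The next $h_j$ is independent of the past, so the chain rule gives the same bound with $p=1$.

By Pinsker's inequality, the total variation distance is at most $1/2$. Any guess of the sign is thus wrong with probability at least $1/4$. An estimate with error less than $\tau(D)$ identifies the sign. So, with probability at least $1/4-1/9>1/9$, the baseline is admissible and the error is at least $\tau(D)$. Some fixed admissible pair $(\alpha,B)$ attains this probability. ∎

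Let $D$ attain (4) at $t=\sigma/(6\sqrt p)$. We may assume $\tau(D)>0$. Put $\ell=\sum_j\|D_j\|$ and $\lambda_j=\|D_j\|/\ell$. Then

$$
\mathbb E\|Dh\|^2=4p\ell^2\le\sigma^2n/9 .
$$

By Markov's inequality, Lemma 2 applies. Hence, for any linear estimand,

$$
R_p\ge\frac13\,\Omega\Big(\frac{\sigma}{6\sqrt p}\Big)\ge\frac1{18}\,\Omega\Big(\frac\sigma{\sqrt p}\Big).\tag{8}
$$

Taking $p=1$ completes the proof. ∎

### A.6 Proof of Theorem 2

The matrix $M_{iS}=\mathbb 1\{i\in S\}$ has $b(M)=0$ and $\nu(M)=\sqrt s$. This bounds $\Omega(1)$.

For the lower bound, put

$$
q=\frac s{8n},\qquad K=\lceil n^{1/4}\rceil,\qquad\eta^2=\frac{q\log n}{64}.
$$

**Step 1: the prior.** Let $X,X'$ be independent vectors of $n$ independent Poisson($q$) variables, and let $e_i$ be the $i$-th coordinate vector. For a nonnegative integer vector $x$, define

$$
B(x)_{iS}=\mathbb P\big(\operatorname{supp}(x+X'+e_i)=S\big).
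$$

Then $B(x)\in\mathcal K$ and $\tau(B(x))\le1$. A Chernoff bound gives

$$
\mathbb E[1-\tau(B(X))]\le\mathbb P(\operatorname{Poisson}(s/4)\ge s)\le e^{-s/2}\le n^{-1/2}.\tag{9}
$$

Independently draw copies $X^1,\dots,X^K$ of $X$, coefficients $\theta_k\sim N(0,(10K)^{-2})$, and a baseline $\alpha\sim N(0,(I+\mathbf 1\mathbf 1^\top)/100)$. Set $B=\sum_k\theta_kB(X^k)$.

We have $\mathbb E\sum_k|\theta_k|\le0.08$ and $\mathbb E\|\alpha\|^2=0.02n$. So $(\alpha,B)$ belongs to the model with probability at least $0.9$.

Condition on the experimenter's randomness, including $z$, and on the $X^k$. Then $(\tau(B),Y)$ is jointly Gaussian. The conditional variance of $\tau(B)$ given $Y$ is $v/100$, where

$$
v=\min_{w\in\mathbb R^n}\Big\{\|w\|^2+(\mathbf 1^\top w)^2+\frac1{K^2}\sum_k\big(w^\top B(X^k)z-\tau(B(X^k))\big)^2\Big\}.\tag{10}
$$

We will show that $\mathbb P(v>\eta^2)\ge1/2$ for every fixed $z$.

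This suffices. A Gaussian variable differs from any fixed number by at least half its standard deviation with probability greater than $0.6$. Thus, with probability at least $0.3-0.1$, the pair $(\alpha,B)$ belongs to the model and the error is at least $\eta/20$. This gives $R\ge\sqrt{0.2}\,\eta/20$.

**Step 2: a bounded function.** Fix $z$. Put $f(x)=z_{\operatorname{supp}(x)}$ if $1\le|\operatorname{supp}(x)|\le s$, and $f(x)=0$ otherwise. Define

$$
F(x)=\mathbb Ef(x+X')\in[0,1],\qquad\nabla_iF(x)=F(x+e_i)-F(x).
$$

Then $B(x)z=F(x)\mathbf 1+\nabla F(x)$. The Poisson identity $\mathbb E[X_i'f(x+X')]=qF(x+e_i)$ gives

$$
\nabla_iF(x)=q^{-1}\mathbb E[(X_i'-q)f(x+X')].
$$

By Bessel's inequality, $\|\nabla F(x)\|\le q^{-1/2}$.

**Step 3: its slope cannot be nearly constant.** Put $Q(w)=\mathbb E|w^\top\nabla F(X)-1|$. We claim that

$$
Q(w)\ge\frac{n^{-1/16}}{4(1+\sqrt{\log n})}\qquad\text{whenever }\|w\|\le\eta.\tag{11}
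$$

For $t\in[0,2]$, let $X(t)$ have independent Poisson coordinates with means $q+tw_i^++(2-t)w_i^-$, where $w_i^\pm$ are the positive and negative parts of $w_i$. Then

$$
\frac d{dt}\mathbb EF(X(t))=\mathbb E\,w^\top\nabla F(X(t)).
$$

Since $F\in[0,1]$, this derivative is at most $1/2$ for some $t$.

The likelihood ratio of Poisson($u$) to Poisson($q$) has second moment $e^{(u-q)^2/q}$. The likelihood ratio of $X(t)$ to $X$ therefore has second moment at most $e^{4\|w\|^2/q}\le n^{1/16}$. Cauchy–Schwarz gives

$$
\frac14\le n^{1/16}\,\mathbb E\big(w^\top\nabla F(X)-1\big)^2\le n^{1/16}\Big(1+\frac\eta{\sqrt q}\Big)Q(w).
$$

This proves (11).

**Step 4: passing to the sample.** Put $\hat Q(w)=K^{-1}\sum_k|w^\top\nabla F(X^k)-1|$, and let $\epsilon_k$ be independent uniform signs. The contraction principle [20] states that applying a 1-Lipschitz function to each coordinate does not increase the expected supremum of a Rademacher sum. Together with symmetrization, it gives

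$$
\mathbb E\sup_{\|w\|\le\eta}\big(Q(w)-\hat Q(w)\big)\le\frac{2\eta}K\,\mathbb E\Big\|\sum_k\epsilon_k\nabla F(X^k)\Big\|\le\frac{2\eta}{\sqrt{qK}}\le\frac{\sqrt{\log n}}{4n^{1/8}} .
$$

The supremum is nonnegative, as $w=0$ shows. By Markov's inequality and (9), with probability at least $1/2$ we have both

$$
\sup_{\|w\|\le\eta}\big(Q(w)-\hat Q(w)\big)\le\frac{\sqrt{\log n}}{n^{1/8}},\qquad\frac1K\sum_k\big(1-\tau(B(X^k))\big)\le\frac4{\sqrt n}.
$$

On this event, suppose that $v\le\eta^2$, and let $w$ attain (10). Then $\|w\|\le\eta$ and $|\mathbf 1^\top w|\le\eta$. The mean absolute value of the $K$ residuals in (10) is at most $\eta\sqrt K$. Step 2 and $q\le n^{-1/2}$ give

$$
\hat Q(w)\le\eta\sqrt K+\eta+4n^{-1/2}=O\big(n^{-1/8}\sqrt{\log n}\big).
$$

So $Q(w)=O(n^{-1/8}\sqrt{\log n})$, which contradicts (11) for large $n$. ∎

### A.7 Proof of Corollary 1

For the upper bound, apply Theorem 1 to the outcomes $\sqrt{\mu_i}\,Y_i$. They satisfy both assumptions with $\rho=\sigma$.

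For the lower bound, assume $\Omega_\infty>0$. Let $\mathcal U$ be the set of $u\in\mathbb R^n$ such that

$$
u_i\ge\sum_jD_{ij}^2/\lambda_j\quad\text{for all }i,
$$

for some positive probability vector $\lambda$ and some $D\in\mathcal D$ with $\tau(D)\ge\Omega_\infty$. This set is convex, because $(x,y)\mapsto x^2/y$ is convex for $y>0$.

For $y_j\ge0$ we have $\inf_\lambda\sum_jy_j^2/\lambda_j=(\sum_jy_j)^2$. Using a matrix that attains $\Omega_\mu$, we obtain $\inf_{u\in\mathcal U}\mu^\top u/n\le\sigma^2$ for every positive $\mu$ with mean one.

Suppose that $\mathcal U$ does not meet $(-\infty,2\sigma^2)^n$. Separation gives $\mu\ge0$ with mean one such that $\mu^\top u/n\ge2\sigma^2$ on $\mathcal U$. The positive weights $(2\mu+\mathbf 1)/3$ then contradict the preceding bound.

So some $D,\lambda$ satisfy $\tau(D)\ge\Omega_\infty$ and $\sum_jD_{ij}^2/\lambda_j<2\sigma^2$ for all $i$. Apply Lemma 2 with $p=1$ to $\delta D$, where $\delta=1/(7\sqrt{\log(en)})$. Each baseline has variance at most $8\delta^2\sigma^2$. The probability that the baseline vector is inadmissible is therefore at most $2n(en)^{-49/16}<1/9$. Hence $R_\infty\ge\delta\Omega_\infty/3$. ∎

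### A.8 Proof of Proposition 4

Let $M^*$ attain (3), and put $\nu^*=\nu(M^*)$. Comparison with $M=0$ gives $\nu^*\le\sqrt n\,b(0)/t\le\sqrt n\,b(0)/\rho$.

If $\nu^*\le b(0)/(3\rho)$, then Lemma 1 gives

$$
b(0)\le b(M^*)+\sqrt{\pi/2}\,\rho\nu^*\le\Omega(t)+b(0)/2 .
$$

In this case the iterate $M=0$ suffices.

Otherwise, some radius $u$ lies in $[\nu^*,2\nu^*]$. The inner loop is projected subgradient descent for $b$ on $\{\nu(M)\le u\}$, with step size $u\sqrt n/\rho$. Its subgradients $-D/n$ have Frobenius norm at most $\rho/\sqrt n$. Since $M^*$ is feasible, each step from $M$ to $M'$ satisfies

$$
\|M'-M^*\|_F^2\le\|M-M^*\|_F^2-\frac{2u\sqrt n}\rho\big(b(M)-b(M^*)\big)+u^2 .
$$

Sum over the $m$ steps and use $\|M^*\|_F^2\le mu^2$. Some iterate has $b(M)\le b(M^*)+\rho u/\sqrt n$. Its objective is at most $b(M^*)+(\rho+t)u/\sqrt n\le4\Omega(t)$. ∎

### A.9 Proof of Theorem 3

**Lower bound.** For a solid class, $\mathcal D=\mathcal K$ and

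$$
b(M)=\max_{B\in\mathcal K}\frac1n\sum_{ij}|1-M_{ij}|\,|B_{ij}| .
$$

Given $M$, put $H_{ij}=\mathbb 1\{M_{ij}\ge1/2\}$. Then $b(H)\le2b(M)$ and $\sqrt{s(H)}\le2\nu(M)$. Hence $\Psi_p\le2\Omega(\sigma/\sqrt p)$, and (8) applies.

**Upper bound.** Let $H$ attain (5), and put $s=s(H)$. If $s=0$, treat nobody and output zero. Otherwise, put $\Lambda=8\log(en)$ and $q=p\Lambda/(8s)$.

Draw independent $X_i\sim\operatorname{Poisson}(q)$, and set $G=H^\top X$ and $\xi=(X-q\mathbf 1)/\sqrt q$. Given $X$, treat each unit $j$ independently with probability $\min(G_j/\Lambda,1)$. Its unconditional treatment probability is at most $qs/\Lambda\le p$. Use the estimator

$$
\hat\tau=\frac{\Lambda}{n\sqrt q}\,\xi^\top Y .
$$

Put $r_j=(G_j-\Lambda)_+$, $\varepsilon=z-\mathbb E[z\mid X]$ and $a=\alpha+qBH^\top\mathbf 1/\Lambda$. Then $\|a\|\le2\sigma\sqrt n$, and

$$
n\hat\tau=\frac\Lambda{\sqrt q}\,\xi^\top(a+B\varepsilon)+\xi^\top BH^\top\xi-\frac{\xi^\top Br}{\sqrt q}.
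$$

As in A.3, the first term has $L^2$ norm at most $3\sigma\sqrt{8\Lambda sn/p}$.

For the second term, write $J=BH^\top$. Its mean is $\langle H,B\rangle$, which is within $nb(H)$ of $n\tau(B)$. The fourth cumulant of $\xi_i$ is $1/q\le s/p$. Solidity and Assumption 2 give $\sum_iJ_{ii}^2\le\sigma^2n$. By Lemma 1 with $V=H/\sqrt s$,

$$
\operatorname{Var}(\xi^\top J\xi)\le2\|J\|_F^2+\frac1q\sum_iJ_{ii}^2\le(\pi+1)\frac{\sigma^2sn}p .
$$

For the third term, note that $r_j^4\le24e^{-\Lambda}(e^{G_j}-1)$. The variable $G_j$ is Poisson with mean at most $qs\le\Lambda/8$. Therefore

$$
\mathbb Er_j^4\le24e^{-\Lambda}(e^{2qs}-1)\le48qs\,e^{-3\Lambda/4}=48qs\,(en)^{-6}.
$$

Also $\mathbb E(\xi^\top B_j)^4\le(3+1/q)\|B_j\|^4$ and $(3+1/q)qs\le4n$. Hölder's inequality and Lemma 1 give

$$
\|\xi^\top Br\|_{L^2}\le n^{-5/4}\sum_j\|B_j\|\le2\sigma .
$$

The third term thus has $L^2$ norm at most $2\sigma\sqrt{s/p}$. Adding the bounds, the root mean squared error is at most $b(H)+C\sigma\sqrt{s\log(en)/(pn)}$. ∎

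### A.10 Proof of Theorem 4

**Lower bound.** Take $D=\gamma A$ with $\gamma=\sigma\sqrt n/(2\sum_j\sqrt{d_j})$. Since $\|\mathbf d\|=\|A\mathbf 1\|\le\sum_j\sqrt{d_j}$, this matrix lies in $\mathcal D=\mathcal K$. It is feasible in (4) at $t=\sigma$, and $\tau(D)=\sigma\kappa/(2\sqrt n)$. Theorem 1 gives the bound.

**Upper bound.** Let $V$ be either $I$ or the matrix with columns $A_j/\sqrt{d_j}$. Put $g=V^\top\xi$ and $u=B\sin g$, with the sine applied coordinatewise. The Jacobian of $u$ in $\xi$ is $J=B\operatorname{diag}(\cos g)V^\top$. Its trace is $\sum_jy_j\cos g_j$, where $y_j=B_j^\top V_j$. In the two cases, $y_j=\beta_j$ and $y_j=\gamma\sqrt{d_j}$.

For a smooth bounded vector field $u$ with bounded Jacobian $J$, the first- and second-order Stein identities [21] state that $\xi^\top u-\operatorname{tr}J$ has mean zero and second moment $\mathbb E\|u\|^2+\mathbb E\operatorname{tr}(J^2)$. By Lemma 1, applied to the columns $\cos(g_j)V_j$, this second moment is at most $(1+\pi/2)\sigma^2n$.

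Put $r_{jk}=V_j^\top V_k\in[0,1]$. We have $\mathbb E\cos g_j=e^{-1/2}$ and

$$
0\le\operatorname{Cov}(\cos g_j,\cos g_k)=e^{-1}(\cosh r_{jk}-1)\le r_{jk}.
$$

So $\operatorname{Var}(\operatorname{tr}J)\le\sum_{jk}|y_jy_k|r_{jk}$. This sum equals $\|\beta\|^2$ or $\gamma^2\|\mathbf d\|^2$, and is at most $\sigma^2n/4$. In both cases, $\xi^\top u$ has mean $e^{-1/2}\sum_jy_j$ and standard deviation at most $2.11\sigma\sqrt n$.

Call the two vector fields $u^1$ and $u^2$. Put $a=\alpha+B\mathbf 1/2$ and $\varepsilon=2(z-\mathbb E[z\mid\xi])$. Then

$$
2\xi^\top Y=2\xi^\top a+\xi^\top B\varepsilon+\frac{\xi^\top u^1+\kappa\,\xi^\top u^2}{1+\kappa}.
$$

The mean is $e^{-1/2}(\sum_j\beta_j+\gamma\sum_jd_j)/(1+\kappa)$, so $\hat\tau$ is unbiased. The standard deviation is at most $(3+1+2.11)\sigma\sqrt n$. Multiplying by $\sqrt e\,(1+\kappa)/n$ and using $\kappa\ge1$ gives $21\sigma\kappa/\sqrt n$.

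**The HT estimator.** Put $x=2z-\mathbf 1$ and $\bar x=\mathbf 1^\top x/n$. With $\alpha=0$ and all $\beta_j$ equal to $\beta$, the error is

$$
(\beta+\gamma d)\,\bar x-\gamma\big(d-x^\top Ax/n\big).
$$

The eigenvalue condition gives $d-x^\top Ax/n\ge\frac d2(1-\bar x^2)$. Consider $(\beta,\gamma)=(\sigma/2,0)$ and $(\beta,\gamma)=(-\sigma/2,\sigma/(2d))$, both of which satisfy (6). With $y=\mathbb E\bar x^2$, the larger of the two root mean squared errors is at least

$$
\max\Big\{\frac\sigma2\sqrt y,\ \frac\sigma4(1-y)\Big\}\ge\frac\sigma5 .\qquad∎
$$
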